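\documentclass[10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mainthm}{Theorem 5.2}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbf{H}}
\DeclareMathOperator{\Area}{Area}

\title[Isoperimetric Hyperbolic Tiles]{A Short Proof that Hyperbolic Regular Tiles with 120-Degree Angles are Isoperimetric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hirsch, Li, Petty, and Xue showed that a regular polygon with 120-degree angles has no more perimeter than any tile of the same area on a closed hyperbolic surface. We give a short proof of their theorem, in its full multihedral form, from one inequality for triangles. It assumes no isoperimetric inequality.
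\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The 2001 honeycomb theorem of Hales \cite{hales} says that regular hexagons divide the plane into unit areas with the least perimeter. On a hyperbolic surface the role of the hexagon falls to the regular $k$-gon $R_k$ with $120^\circ$ angles, whose area $A_k$ and perimeter $P_k$ make sense for every real $k>6$. In 2019, Hirsch, Li, Petty, and Xue \cite[Thm.~5.7]{hlpx} proved the following theorem, which settles a conjecture of Cox for monohedral tilings. Theirs is the only earlier proof we know. We give a simpler one.

\begin{mainthm}
Let $k>6$ be real. Suppose that the tiles of a curvilinear polygonal tiling of a closed hyperbolic surface have average area $A_k$ and that none has perimeter greater than $P_k$. Then $k$ is an integer and all the tiles are equivalent to $R_k$.
\end{mainthm}

\subsection*{Methods}
The proof in \cite{hlpx} works one \emph{tile} at a time. It compares a convex hull in each tile with a regular polygon, and so it needs the polygonal isoperimetric inequality and its equality case. These are obtained from Heron's formula, a compactness argument, and the isoperimetric property of the circle. It then averages over the number of sides, using a second-derivative computation. Hulls with fewer than two sides need a further estimate, which comes down to a polynomial of degree six.

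We work one \emph{side} at a time. To a side whose endpoints are a distance $\ell$ apart, assign the isosceles triangle with base $\ell$ and apex angle $2\pi\ell/P_k$. Proposition~\ref{prop:fan} shows that these triangles have at least as much area as the straightened tile, convex or not. It is a telescoping sum of an inequality for triangles (Lemma~\ref{lem:key}), which follows from Cauchy--Schwarz. The assigned area is a concave function of $\ell$, as its first derivative shows (Lemma~\ref{lem:tangent}). Summing a tangent-line bound over all sides gives the theorem. No extremal polygon or convex hull appears, and tiles with few sides are not a special case.

We keep two ideas from \cite{hlpx}, and reprove both: the count of sides (Lemma~\ref{lem:euler}) and the fact that straightened tiles still cover the surface (Proposition~\ref{prop:cover}). The pairing of Euler's formula with concavity goes back to Fejes T\'oth \cite{toth}.

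\section{Definitions}

\begin{definition}[Tiling]
As in \cite{hlpx}, a \emph{curvilinear polygonal tiling} of a closed hyperbolic surface $M$ is a finite multigraph embedded in $M$, with all degrees at least $2$, whose faces, the \emph{tiles}, are open disks. The edges need not be geodesics, and $M$ need not be orientable. The edges traversed in one circuit of a tile are its \emph{sides}, and their total length is its \emph{perimeter}. Each edge occurs as a side twice, possibly in the same tile. Two polygons are \emph{equivalent} if they are congruent once vertices with angle $\pi$ are disregarded.
\end{definition}

\begin{definition}[Regular Tile]\label{def:reg}
For real $k>6$, define $A_k$ and $P_k>0$ by
\[
A_k=\frac{(k-6)\pi}{3},\qquad \cosh\frac{P_k}{2k}=\frac{\cos(\pi/k)}{\sin(\pi/3)}.
\]
For integer $k$ these are the area and perimeter of $R_k$.
\end{definition}

\begin{definition}[Fan]
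Let $v_0,v_1,\dots,v_n=v_0$ be any points of $\HH^2$, with $n\ge1$. Their \emph{fan} is the union of the solid triangles $v_0v_{j-1}v_j$ for $1\le j\le n$. The triangles may overlap or degenerate. The geodesic segments $v_{j-1}v_j$ are the \emph{chords} of the fan.
\end{definition}

\section{Hyperbolic Geometry}

The goal of this section is Proposition~\ref{prop:fan}, which bounds the area of a fan by a sum with one term for each chord. The starting point is a classical formula for the area of a triangle, written in complex form.

\begin{proposition}[Area Formula]
If a triangle in $\HH^2$ has sides $2x,2y,2z$, area $2\delta$, and angle $\gamma$ between the first two sides, then
\begin{equation}\label{eq:area}
e^{i\delta}\cosh z=\cosh x\cosh y-e^{-i\gamma}\sinh x\sinh y.
\end{equation}
Degenerate triangles are allowed, with $\gamma$ arbitrary if $xy=0$.
\end{proposition}

\begin{proof}
By continuity, assume the triangle is nondegenerate. Place its vertices in the Poincar\'e disk at $0$, $u=\tanh x$, and $w=e^{i\gamma}\tanh y$. The right side of \eqref{eq:area} is then
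\[
\frac{1-u\bar w}{\sqrt{(1-|u|^2)(1-|w|^2)}},
\]
whose modulus is $\cosh z$ by the distance formula \cite[\S7.2]{beardon}. Let $\eta$ be its argument. The isometry $\zeta\mapsto(u-\zeta)/(1-u\zeta)$ sends $u,0,w$ to $0,u,(u-w)/(1-uw)$. Hence the hyperbolic angle at $u$ is smaller by $\eta$ than the angle at $u$ of the Euclidean triangle $0uw$. Since $\eta$ is symmetric in $x$ and $y$, the same holds at $w$. The angle sum is therefore $\pi-2\eta$, and $\eta=\delta$ by Gauss--Bonnet.
\end{proof}

\begin{definition}
For $x\ge0$ and $0\le\alpha\le\pi$, let
\[
\phi(x,\alpha)=\cos^{-1}\left(\frac{\cos\alpha}{\cosh x}\right)\in[0,\pi],
\qquad T(x,\alpha)=2\phi(x,\alpha)-2\alpha.
\]
Note that $T(0,\alpha)=0$ and
\begin{equation}\label{eq:sin}
\cosh x\,\sin\phi(x,\alpha)=\sqrt{\sin^2\alpha+\sinh^2x}.
\end{equation}
\end{definition}

For $x>0$ and $0<\alpha<\pi/2$, the isosceles triangle with base $2x$ and apex angle $2\alpha$ has base angles $\pi/2-\phi(x,\alpha)$ and area $T(x,\alpha)$. The proofs use only the formulas.

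\begin{lemma}\label{lem:key}
Let $\alpha,\beta\ge0$ with $\alpha+\beta\le\pi$. Every triangle $\Delta$ in $\HH^2$ with sides $2x,2y,2z$, degenerate or not, satisfies
\[
\Area(\Delta)\le T(x,\alpha)+T(y,\beta)-T(z,\alpha+\beta).
\]
If equality holds and $x,y>0$, the angle between the first two sides is $\pi-\phi(x,\alpha)-\phi(y,\beta)$.
\end{lemma}

\begin{proof}
Let $\gamma$ and $\delta$ be as in \eqref{eq:area}, and put $s=\phi(x,\alpha)+\phi(y,\beta)$. We must show that $s-\delta\ge\phi(z,\alpha+\beta)$.

Multiply \eqref{eq:area} by $e^{-i\delta}$ and take imaginary parts. With \eqref{eq:sin}, this gives
\[
\sin\delta=\tanh x\tanh y\sin(\gamma+\delta)\le\tanh x\le\sin\phi(x,\alpha).
\]
Since $\delta<\pi/2$, it follows that $s-\delta\ge0$.

Now multiply \eqref{eq:area} by $e^{-is}$ and take real parts. By \eqref{eq:sin} and Cauchy--Schwarz,
\begin{align*}
\cosh z\cos(s-\delta)
&=\cosh x\cosh y\cos s-\sinh x\sinh y\cos(\gamma+s)\\
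&\le\cosh x\cosh y\cos s+\sinh x\sinh y\\
&=\cos\alpha\cos\beta+\sinh x\sinh y\\
&\qquad-\sqrt{\sin^2\alpha+\sinh^2x}\,\sqrt{\sin^2\beta+\sinh^2y}\\
&\le\cos\alpha\cos\beta-\sin\alpha\sin\beta\\
&=\cosh z\cos\phi(z,\alpha+\beta).
\end{align*}
Cosine is strictly decreasing on $[0,\pi]$, so the nonnegative number $s-\delta$ cannot be less than $\phi(z,\alpha+\beta)$.

If $x,y>0$, equality forces $\cos(\gamma+s)=-1$. Since then $0<\gamma+s<3\pi$, we get $\gamma=\pi-s$.
\end{proof}

\begin{remark}
The Euclidean counterpart of Lemma~\ref{lem:key}, with $x^2\cot\alpha$ in place of $T(x,\alpha)$, is the Neuberg--Pedoe inequality \cite{pedoe}. The computation above is modeled on the reverse triangle inequality of Lorentzian geometry in the group $\mathrm{SU}(1,1)$.
\end{remark}

\begin{proposition}[Fan Inequality]\label{prop:fan}
Let $F$ be the fan of $v_0,\dots,v_n=v_0$, with chords of lengths $2x_1,\dots,2x_n$. If $\alpha_1,\dots,\alpha_n\ge0$ have sum at most $\pi$, then
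\[
\Area(F)\le\sum_{j=1}^nT(x_j,\alpha_j).
\]
If equality holds, $n\ge2$, and $x_1,x_2>0$, then $\angle v_0v_1v_2=\pi-\phi(x_1,\alpha_1)-\phi(x_2,\alpha_2)$.
\end{proposition}

\begin{proof}
Put $t_j=T\bigl(\tfrac12d(v_0,v_j),\,\alpha_1+\dots+\alpha_j\bigr)$, so that $t_0=t_n=0$. By Lemma~\ref{lem:key},
\[
\Area(v_0v_{j-1}v_j)\le t_{j-1}+T(x_j,\alpha_j)-t_j.
\]
Sum over $j$. The last claim is the equality case of Lemma~\ref{lem:key} for $j=2$.
\end{proof}

\section{Tilings of Closed Hyperbolic Surfaces}\label{sec:tilings}

Cox and \v{S}e\v{s}um hoped to carry Hales's method over to hyperbolic surfaces, but Carroll et al.\ found that the inequality they needed is false for large $k$ (see \cite[\S4]{hlpx}). Di Giosia et al.\ \cite{digiosia} treated monohedral tilings with area $A_7$ and at most ten sides by cases. Like \cite{hlpx}, we need just two facts about a tiling. Lemma~\ref{lem:euler} bounds the number of sides, and Proposition~\ref{prop:cover} lets us replace tiles by fans.

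Consider a curvilinear polygonal tiling of $M$ with $N$ tiles of finite perimeter and average area $A_k$. By Gauss--Bonnet,
\begin{equation}\label{eq:gb}
NA_k=\Area(M)=-2\pi\chi(M).
\end{equation}
The graph is connected because the tiles are disks. It is not a cycle, since that would give $\chi(M)=N>0$. We may therefore erase each vertex of degree $2$ by merging its two edges, which changes no area or perimeter. \emph{From now on, every vertex has degree at least $3$.}

\begin{lemma}[cf.\ {\cite[Lemma 4.3]{hlpx}}]\label{lem:euler}
The number $kN$ is an integer, and the tiles have at most $kN$ sides in all.
\end{lemma}

\begin{proof}
Suppose there are $V$ vertices and $E$ edges, so that $3V\le2E$. By \eqref{eq:gb},
\[
kN=6N-6\chi(M)=6E-6V\ge2E.\qedhere
\]
\end{proof}

Lift a tile to $\HH^2$ and list its vertices $v_0,\dots,v_n=v_0$ in boundary order, starting anywhere. We call their fan a \emph{fan of the tile}. It has one chord for each side, and the chord is no longer than the side.

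\begin{proposition}[cf.\ {\cite[Prop.\ 5.3]{hlpx}}]\label{prop:cover}
Choose a fan $F_i$ of each tile. Then the projections of the $F_i$ cover $M$. In particular, $\sum\Area(F_i)\ge NA_k$.
\end{proposition}

\begin{proof}
Parametrize each edge by $[0,1]$. Parametrize the $i$th lifted tile and its boundary by a map $g_i\colon D\to\HH^2$ of the closed disk. Replacing each side by its chord, traversed at constant speed in the edge parameter, gives a map $\partial D\to F_i$. Since $F_i$ is star-shaped about $v_0$, this extends to a map $h_i\colon D\to F_i$.

For each $p\in D$, slide $g_i(p)$ to $h_i(p)$ in unit time along a geodesic at constant speed. Deck transformations are isometries, so the two occurrences of an edge as a side give it the same motion in $M$. The motions thus combine into a homotopy from the identity of $M$ to a map with image in the projected fans. That map has degree $1$ modulo $2$, so it is onto.
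\end{proof}

\section{The Regular Tiles are Isoperimetric}

To prove Theorem~\ref{thm:main}, we apply the fan inequality with angles proportional to the chord lengths. Lemma~\ref{lem:tangent} bounds the contribution of each chord by a linear function. Fix $k>6$ and put
\[
c=\frac{2\pi}{P_k},\qquad x_*=\frac{P_k}{2k},\qquad f(x)=T(x,cx)\quad\text{for }0\le x\le\frac{P_k}{4}.
\]
By Definition~\ref{def:reg},
\begin{equation}\label{eq:star}
cx_*=\frac{\pi}{k},\qquad\phi(x_*,cx_*)=\frac{\pi}{6},\qquad f(x_*)=\frac{A_k}{k}.
\end{equation}

\begin{lemma}\label{lem:tangent}
The function $f$ is strictly concave, and $m=f'(x_*)$ is positive. In particular,
\[
f(x)\le\frac{A_k}{k}+m(x-x_*),
\]
with equality only at $x=x_*$.
\end{lemma}

\begin{proof}
For $0<x<P_k/4$, that is, for $0<cx<\pi/2$, let $q=\tanh x/\tan cx$. Then
\begin{equation}\label{eq:deriv}
\begin{split}
\frac{f'(x)}{2}+c
&=\frac{c\sin cx\cosh x+\cos cx\sinh x}{\cosh x\sqrt{\sin^2cx\cosh^2x+\cos^2cx\sinh^2x}}\\
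&=\frac{1}{\cosh x}\cdot\frac{c+q}{\sqrt{1+q^2}}.
\end{split}
\end{equation}
Since $(\tanh x)/x$ decreases and $(\tan cx)/x$ increases, $q$ decreases from $1/c$ to $0$. The last factor in \eqref{eq:deriv} has $q$-derivative $(1-cq)/(1+q^2)^{3/2}>0$. Both factors are therefore positive and strictly decreasing in $x$, and $f$ is strictly concave.

At $x=x_*$,
\[
\frac{\sinh x_*}{q}=\cosh x_*\tan\frac{\pi}{k}=\frac{\sin(\pi/k)}{\sin(\pi/3)}<1,
\]
so $\cosh x_*<\sqrt{1+q^2}$. Hence \eqref{eq:deriv} exceeds $(c+q)/(1+q^2)$, which exceeds $c$ because $cq<1$. Thus $m>0$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $k>6$ be real. Suppose that the tiles of a curvilinear polygonal tiling of a closed hyperbolic surface have average area $A_k$ and that none has perimeter greater than $P_k$. Then $k$ is an integer and all the tiles are equivalent to $R_k$.
\end{theorem}

\begin{proof}
Erase the vertices of degree $2$ as in Section~\ref{sec:tilings}, and choose a fan $F_i$ of each of the $N$ tiles. By Lemma~\ref{lem:euler}, we can list the half-lengths of all the chords as $x_1,\dots,x_{kN}$, padding the list with zeros if necessary.

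The chords of one fan form a closed path of length at most $P_k$. Hence the corresponding angles $cx_j$ sum to at most $\pi$, and each $x_j\le P_k/4$ by the triangle inequality. Over all the fans, $\sum x_j\le NP_k/2=kNx_*$. Since $f(0)=0$, Proposition~\ref{prop:cover}, Proposition~\ref{prop:fan}, and Lemma~\ref{lem:tangent} give
\[
NA_k\le\sum_{i=1}^N\Area(F_i)\le\sum_{j=1}^{kN}f(x_j)\le NA_k+m\sum_{j=1}^{kN}(x_j-x_*)\le NA_k.
\]
So all four inequalities are equalities.

The third forces every $x_j$ to equal $x_*$. Thus no padding occurred: there are $kN$ sides, each with a chord of length $P_k/k$. The perimeter bound allows no tile more than $k$ such sides, so every tile has exactly $k$, and $k$ is an integer. The same bound now shows that no side is longer than its chord, so every side is a geodesic of length $P_k/k$.

By Proposition~\ref{prop:fan} and \eqref{eq:star}, the second forces $\angle v_0v_1v_2=2\pi/3$ in each fan. The starting vertices were arbitrary, so every interior angle of every tile is $2\pi/3$ or $4\pi/3$. At each vertex at least three of these angles add up to $2\pi$, which rules out $4\pi/3$. Each tile therefore has the sides and angles of $R_k$ and is congruent to it. The erased vertices lie inside geodesic sides, so their angles are $\pi$.
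\end{proof}

The monohedral case of Cox's conjecture \cite[Cor.~5.8]{hlpx} follows.

\begin{corollary}[Monohedral Tilings]
Let $k\ge7$ be an integer. If congruent copies of a curvilinear polygon $Q$ of area $A_k$ tile a closed hyperbolic surface, then either $Q$ is equivalent to $R_k$ or its perimeter exceeds $P_k$.
\end{corollary}

\begin{proof}
If the perimeter is at most $P_k$, Theorem~\ref{thm:main} applies.
\end{proof}

\begin{remark}
The two main estimates of \cite{hlpx} come out as by-products. The proof that $f$ is concave works with any $P>0$ in place of $P_k$. A convex $n$-gon of perimeter $P$ is its own fan, so by Proposition~\ref{prop:fan} and Jensen's inequality its area is at most $nf(P/2n)$, the area of the regular $n$-gon. This is the polygonal isoperimetric inequality, proved by means of an extremal polygon in \cite[Prop.~3.7]{hlpx} and later by Datta and Gupta \cite{datta}. Moreover, concavity of $f$ is equivalent to concavity of $nf(P/2n)$ for $n\ge2$, which is the concavity statement of \cite[Lemma~5.4]{hlpx}.
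\end{remark}

\end{document}
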